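\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Adv}{\operatorname{Adv}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\an}{\mathsf a}

\title{Symmetric Bounded Indistinguishability over Every Alphabet:\\
The Exponent and the Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two distributions over $[q]^n$ are $(k,\delta)$-wise indistinguishable if no
test on $k$ coordinates has advantage more than $\delta$. For symmetric
distributions and $q=2$, Williamson bounded the advantage of tests on $t>k$
coordinates by an explicit exponential times $n^{O(1)}$. We prove that the same
exponential governs every alphabet, including alphabets that grow with $n$. For
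$k\le0.99n$ our prefactor depends only on $q$ and the size of the exponent. A
matching lower bound, valid for every $\delta$, shows that the exponent is
asymptotically exact once its leading term is much larger than $q$. The scale
$q$ is optimal. For example, for all $q$, $t<n$ and $\varepsilon\le1/2$, the
least $k$ for which $(k,0)$-wise indistinguishability forces
$(t,\varepsilon)$-wise indistinguishability is
$\Theta\bigl(\min\{t,\sqrt{\frac{nt}{n-t}(q+\ln(1/\varepsilon))}\}\bigr)$.
Finally, we use Besicovitch sets to show that, already for $q=3$, the prefactor
cannot be replaced by a constant.
\end{abstract}

\section{Introduction}
Let $\mu$ and $\nu$ be distributions over $[q]^n$, where $q\ge2$. They are
\emph{symmetric} if permuting the $n$ coordinates leaves them unchanged. In that
case the statistical distance between their marginals on a set of $j$
coordinates depends only on $j$, and we call it $\Delta_j(\mu,\nu)$. The pair is
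\emph{$(k,\delta)$-wise indistinguishable} if $\Delta_k(\mu,\nu)\le\delta$. For
integers $1\le k<t<n$ we study
\[
\Adv_q(n,t,k,\delta):=\max\{\Delta_t(\mu,\nu):\ \mu,\nu\text{ symmetric over }
[q]^n,\ \Delta_k(\mu,\nu)\le\delta\}.
\]

\paragraph{Cryptographic motivation.}
Following Bogdanov, Ishai, Viola and Williamson~\cite{BIVW}, view $\mu$ and
$\nu$ as the laws of $n$ shares under the two values of a secret bit. Symmetry
means that the identities of the shareholders carry no information. Then
$\Adv_q$ is the most that $t$ parties can learn in a symmetric scheme that is
$\delta$-secure against $k$ parties and has shares of $\log_2q$ bits.

\paragraph{Prior work.}
The bounds on $\Adv_q$ that we know of concern $q=2$. Bogdanov, Mande, Thaler
and Williamson~\cite{BMTW} proved
$\Adv_2(n,t,k,0)\le O(t^{3/2})e^{-k^2/1156t}$ for $t\le n/64$; see Huang and
Viola~\cite{HV} for related results. Williamson~\cite{W21} treated $t=k+1$ up to
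polynomial factors. The closest work is Williamson's recent paper~\cite{W26}.
With
\[
I(x):=\tfrac12\bigl((1+x)\log_2(1+x)+(1-x)\log_2(1-x)\bigr),\qquad I(1):=1,
\]
its main theorem is that, for every $0\le s\le k$,
\begin{equation}\label{eq:old}
\Adv_2(n,t,k,\delta)\le n^{O(1)}\cdot2^{-tI(s/t)}
\bigl(2^{nI(s/n)}+\delta\,2^{kI(s/k)}\bigr).
\end{equation}
That paper also shows that \eqref{eq:old} is tight up to $n^{O(1)}$ when
$\delta=0$.

The polynomial factor arises from comparing two norms over all Hamming weights.
Over $[q]$ the same comparison costs $\binom{n+q-1}{q-1}^{1/2}$, which is
unbounded even when $q$, $k$ and $t$ are fixed. Some dependence on $q$ is
necessary, since Shamir's scheme, with each share labelled by its evaluation
point and the shares shuffled, has $\Delta_k=0$ and $\Delta_{k+1}=1$. Without
symmetry, Bogdanov, Guo and Komargodski~\cite{BGK} show that perfect secrecy and
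perfect reconstruction require $q\ge(t+1)/(t-k)$, which is only a constant when
$t=2k$.

\paragraph{Our contribution.}
We extend \eqref{eq:old} to every alphabet with no loss in the exponents, and
reduce its prefactor. Throughout, $C,c>0$ and all implied constants are
absolute. In particular they do not depend on $q$.

\begin{theorem}\label{thm:main}
For all $q\ge2$, $1\le k<t<n$, $\delta\ge0$ and real $s\in[0,k]$,
\[
\Adv_q(n,t,k,\delta)\le A^{Cq}\cdot2^{-tI(s/t)}
\bigl(2^{nI(s/n)}+\delta\,2^{kI(s/k)}\bigr),\qquad
A:=\frac n{n-s}\Bigl(2+\frac{(n-t)s^2}{q\,nt}\Bigr).
\]
\end{theorem}

Since $A\le n(n+2)$, the case $q=2$ contains \eqref{eq:old}. To discuss
tightness, define for integers $1\le b<a$ and real $s\in[0,b]$
\begin{equation}\label{eq:EX}
E_{a,b}(s):=\ln2\cdot\bigl(bI(s/b)-aI(s/a)\bigr),\qquad
X_{a,b}(s):=\frac{(a-b)s^2}{ab}.
\end{equation}
The leading term of $E_{a,b}(s)$ is $X_{a,b}(s)/2$, and the two have the same
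order when $s\le0.99a$. The bound of Theorem~\ref{thm:main} is
$A^{Cq}(e^{-E_{n,t}(s)}+\delta e^{E_{t,k}(s)})$. Balancing its two terms gives
the true exponent.

\begin{theorem}\label{thm:exponent}
Let $q\ge2$, $1\le k<t<n$ and $0\le\delta<1$. Let $s_*$ be the largest
$s\in[0,k]$ with $\delta\le e^{-E_{n,k}(s)}$. Put $E=E_{n,t}(s_*)$,
$X=X_{n,t}(s_*)$ and $R=n/(n-s_*)$. Then
\begin{equation}\label{eq:twosided}
\bigl(R(2+X)\bigr)^{-C}e^{-E}\le\Adv_q(n,t,k,\delta)\le
\bigl(R(2+X/q)\bigr)^{Cq}e^{-E},
\end{equation}
and consequently
\begin{equation}\label{eq:exponent}
\ln\frac1{\Adv_q(n,t,k,\delta)}
=E\cdot\Bigl(1+O\Bigl(\frac qX\ln\Bigl(2+\frac Xq\Bigr)\Bigr)\Bigr).
\end{equation}
\end{theorem}

Thus an alphabet of size $o(X)$ gives asymptotically the same exponent as bits.
Larger alphabets do help, and the next theorem locates the transition. It is
stated in terms of the \emph{effective coalition size}
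\[
\tilde t:=\frac{nt}{n-t},
\]
which is $\Theta(t)$ when $t\le0.99n$.

\begin{theorem}\label{thm:threshold}
Let $q\ge2$, $1\le k<t<n$, $k\le0.99n$, $0\le\delta\le1/2$ and
$0<\varepsilon\le1/2$. Put
\[
\kappa:=\min\{k,\ln(1/\delta)\},\qquad
T:=k\Bigl(1+\frac\kappa{q+\ln(1/\varepsilon)}\Bigr).
\]
\begin{enumerate}
\item[(a)] If $\tilde t\le cT$, then $\Adv_q(n,t,k,\delta)\le\varepsilon$.
\item[(b)] If $\tilde t\ge CT$, then $\Adv_q(n,t,k,\delta)>\varepsilon$.
\item[(c)] If $\tilde t\ge Ck(1+\kappa/q)$, then
$\Adv_q(n,t,k,\delta)\ge1-e^{-\min\{q,\kappa\}}$.
\end{enumerate}
\end{theorem}

Setting $\delta=0$ and solving for $k$ gives a statement that covers every
$t<n$.

\begin{corollary}\label{cor:k}
Let $q\ge2$, $1\le t<n$ and $0<\varepsilon\le1/2$. The least $k$ such that every
symmetric $(k,0)$-wise indistinguishable pair over $[q]^n$ is
$(t,\varepsilon)$-wise indistinguishable is
\[
\Theta\Bigl(\min\Bigl\{t,\ \sqrt{\tilde t\,\bigl(q+\ln(1/\varepsilon)\bigr)}
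\Bigr\}\Bigr).
\]
\end{corollary}

For comparison, the sufficient condition in~\cite{W26} for $q=2$ is
$k\ge C\sqrt{\tilde t\ln(n/\varepsilon)}$.

The natural strengthening of Theorem~\ref{thm:main} would replace $A^{Cq}$ by
$C^q$, or at least by a function of $q$ alone. This is false, even when
$\delta=0$ and $k\ll t\ll n$.

\begin{theorem}\label{thm:kakeya}
For every $K$ there is an $\omega>0$ such that, for infinitely many $t$, the
parameters $n=t^2$ and $k=\lfloor\sqrt{\omega t}\rfloor$ satisfy
$\Adv_3(n,t,k,0)>Ke^{-E_{n,t}(k)}$.
\end{theorem}

We do not determine the exact order of the prefactor for $q\ge3$ or the constant
at the threshold. When $k/n\to1$, Theorems~\ref{thm:main}
and~\ref{thm:exponent} still apply, but we do not determine the critical value
of $\tilde t$.

\paragraph{Techniques and roadmap.}
From~\cite{W26} we take the plan of diagonalising marginalisation and treating
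high and low degrees separately. The main difficulty is to pass from an $\ell_2$
estimate to statistical distance without paying for all $\binom{n+q-1}{q-1}$
histograms. We regard distributions as diagonal matrices on the symmetric
subspace, where the unitary group acts irreducibly. This symmetry shows that a
polynomial multiplier of degree $i$ costs only $\binom{i+q-1}{q-1}$. A Laguerre
expansion then reduces smooth cutoffs to polynomials of low degree. The operators
involved are standard in quantum information~\cite{Werner,Harrow}, and the
equivariant channels for $q=2$ are studied in~\cite{ARS}. Localising before
applying Cauchy--Schwarz is a familiar step in the theory of spectral
multipliers~\cite{DOS}.

Section~\ref{s:prelim} fixes notation and Section~\ref{s:smooth} proves the
multiplier estimates. Theorem~\ref{thm:main} is proved in Section~\ref{s:main},
Theorem~\ref{thm:exponent} in Section~\ref{s:lower}, and
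Theorem~\ref{thm:threshold} in Section~\ref{s:threshold}.
Section~\ref{s:kakeya} proves Theorem~\ref{thm:kakeya} by adapting Fefferman's
counterexample for the ball multiplier~\cite{Feff}.

\section{Research Methods and Use of AI Tools}
This manuscript, including its proofs, was produced by an AI language model. No
argument relies on numerical computation.

\section{Preliminaries}\label{s:prelim}
\subsection{Symmetric distributions and types}
The \emph{type} of a string in $[q]^j$ is its vector of letter counts. Let
$\Omega_j$ be the set of types, let $N_j:=|\Omega_j|=\binom{j+q-1}{q-1}$, and put
$N_{-1}:=0$. A symmetric distribution is uniform on the strings of each type. We
therefore identify it with a distribution on $\Omega_j$, and this preserves
statistical distance.

\subsection{Exponents and damping factors}
For real $s\ge0$ and integers $b\le a$, define
\[
\ell_s:=s(s+q-1),\qquad
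w_{a,b}(y):=\prod_{j=b+1}^a\Bigl(1-\frac y{\ell_j}\Bigr).
\]
For $b<a$, the polynomial $w_{a,b}$ is positive and decreasing on
$[0,\ell_{b+1})$. When $1\le b<a$ and $s\in[0,b]$ are clear from the context, we
abbreviate
\begin{gather*}
m=a-b,\qquad\tau=\frac1b-\frac1a,\qquad w=w_{a,b},\qquad E=E_{a,b}(s),\\
X=\tau s^2,\qquad R=\frac a{a-s},\qquad A=R\Bigl(2+\frac Xq\Bigr).
\end{gather*}
We will often use that $A\ge2$, $X\le s$, $RX\le qA$ and $R(2+X)\le A^q$. The
following estimates are proved in the Appendix.

\begin{lemma}\label{lem:est}
With this notation:
\begin{enumerate}
\item[(a)] $\frac X2\max\{1,\ln(R/2)\}\le E\le X(2+\ln R)$.
\item[(b)] $\eta X/2\le E-E_{a,b}((1-\eta)s)\le2\sqrt\eta\,RX$ for
$0\le\eta\le1$.
\item[(c)] $2^{-q}e^{-2E}\le w(\ell_s)\le6(1+X)e^{-2E}$.
\item[(d)] $w((1-\theta)y)\ge\theta^{\tau y}$ for $0<\theta<1$ and
$0\le y\le\ell_{b+1}$.
\item[(e)] If $b\ge q$, then $w(y')\le w(y)e^{-\tau(y'-y)/2}$ for
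$0\le y\le y'\le\ell_{b+1}$.
\end{enumerate}
\end{lemma}

\subsection{Laguerre polynomials}
For integers $i,p\ge0$ let $L_i^{(p)}$ be the Laguerre polynomial, and let
$L_i=L_i^{(0)}$. We use the following classical facts
\cite[Chapters V and VII]{Szego}. The $L_i$ form an orthonormal basis of
$L^2([0,\infty),e^{-x}dx)$, they satisfy $|L_i(x)|\le e^{x/2}$ for $x\ge0$, and
\begin{equation}\label{eq:rodrigues}
\frac{d^i}{dx^i}\bigl(x^{i+p}e^{-x}\bigr)=i!\,x^pe^{-x}L_i^{(p)}(x),\qquad
\int_0^\infty L_i^{(p)}(x)^2x^pe^{-x}\,dx=\frac{(i+p)!}{i!}.
\end{equation}

\section{Hypergeometric smoothing on the symmetric subspace}\label{s:smooth}
\subsection{A marginalisation operator and its adjoint}
Let $\cH_j=\operatorname{Sym}^j(\mathbb C^q)$, with its usual orthonormal basis
$\{|x\rangle:x\in\Omega_j\}$. The unitary group $\mathrm U(q)$ acts irreducibly
on $\cH_j$ (see~\cite{Harrow}). For $i\in[q]$, the annihilation operator
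$\an_i|x\rangle=\sqrt{x_i}\,|x-e_i\rangle$ maps $\cH_j$ to $\cH_{j-1}$. These
operators commute with each other, and
\begin{equation}\label{eq:ccr}
\an_i\an_{i'}^*-\an_{i'}^*\an_i=\mathbf 1_{i=i'},\qquad
\sum_i\an_i^*\an_i=j,\qquad\sum_i\an_i\an_i^*=j+q\qquad\text{on }\cH_j.
\end{equation}
Let $\cB_j$ be the space of matrices on $\cH_j$, with the Hilbert--Schmidt inner
product. For $\rho\in\cB_j$ define
\[
M\rho:=\frac1j\sum_i\an_i\rho\,\an_i^*\in\cB_{j-1},\qquad
U\rho:=\frac1{j+q}\sum_i\an_i^*\rho\,\an_i\in\cB_{j+1}.
\]
These are the partial trace and Werner's cloning map~\cite{Werner}. Both preserve
the trace and send real diagonal matrices to real diagonal matrices. Both commute
with conjugation by $\mathrm U(q)$, because conjugation transforms
$(\an_1,\dots,\an_q)$ by a unitary matrix. Write $M_{a\to b}$ and $U_{b\to a}$
for their iterates. Since $N_j/N_{j-1}=(j+q-1)/j$,
\begin{equation}\label{eq:adjoint}
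M_{a\to b}^*=\frac{N_a}{N_b}\,U_{b\to a}.
\end{equation}

We regard a distribution on $\Omega_j$ as a diagonal matrix. Then $M$ deletes a
uniformly random letter, and so
\[
2\Delta_j(\mu,\nu)=\|M_{n\to j}(\mu-\nu)\|_1,
\]
where $\|\cdot\|_1$ is the trace norm. For a linear map $\Phi$ between matrix
spaces, $\|\Phi\|$ denotes the maximum of $\|\Phi\rho\|_1$ over Hermitian $\rho$
with $\|\rho\|_1\le1$.

\begin{lemma}\label{lem:spectrum}
On each $\cB_j$ there is a self-adjoint operator $\cL$ such that $M\cL=\cL M$,
$U\cL=\cL U$, and
\begin{equation}\label{eq:UM}
U_{b\to a}M_{a\to b}=w_{a,b}(\cL),\qquad M_{a\to b}U_{b\to a}=w_{a,b}(\cL).
\end{equation}
Its eigenvalues on $\cB_j$ are $\ell_0,\dots,\ell_j$. The eigenvalue $\ell_r$ has
multiplicity $N_r^2-N_{r-1}^2$ and has a real diagonal eigenvector.
\end{lemma}

\begin{proof}
For $\rho\in\cB_j$, \eqref{eq:ccr} gives
\[
\sum_{i,i'}\an_i\an_{i'}^*\rho\,\an_{i'}\an_i^*
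=\sum_{i,i'}\an_{i'}^*\an_i\rho\,\an_i^*\an_{i'}+(2j+q)\rho .
\]
That is, $\ell_{j+1}MU=\ell_jUM+\ell_{j+1}-\ell_j$. We may thus define
\[
\cL:=\ell_j(1-UM)=\ell_{j+1}(1-MU)\qquad\text{on }\cB_j,
\]
with $\cL=0$ on $\cB_0$. This operator is self-adjoint by \eqref{eq:adjoint}. Its
two expressions show that it commutes with $M$ and $U$, and \eqref{eq:UM}
follows by iteration.

We find the spectrum by induction on $j$. On $\cB_{j-1}$ the map
$MU=1-\cL/\ell_j$ is invertible, so $U$ is injective. By \eqref{eq:adjoint},
$\cB_j=U\cB_{j-1}\oplus\ker M$. The first summand inherits the spectrum of
$\cB_{j-1}$, and $\cL=\ell_j$ on the second. Finally, $\ker M$ contains a nonzero
real diagonal matrix because $N_j>N_{j-1}$.
\end{proof}

In particular, $M_{a\to b}$ annihilates the eigenspaces with $r>b$. For $q=2$ the
diagonal eigenvectors are the Hahn polynomials, and $w_{a,b}(\ell_r)^{1/2}$ is
the damping factor $\lambda_{a,b,r}$ of~\cite{W26}.

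\subsection{Polynomial multipliers}
Fix $1\le b<a$, and let $\Psi$ be either $M_{a\to b}$ or $U_{b\to a}$. Define
\[
\pi_r:=\frac{N_m(N_r^2-N_{r-1}^2)}{N_aN_b},\qquad
\|f\|_\pi^2:=\sum_{r=0}^b\pi_r\,w(\ell_r)f(\ell_r)^2 .
\]
The next lemma replaces the comparison of norms over all types.

\begin{lemma}\label{lem:poly}
If $P$ is a real polynomial of degree at most $i$, then
$\|\Psi P(\cL)\|\le N_i\|P\|_\pi$.
\end{lemma}

\begin{proof}
Put $\Phi=\Psi P(\cL)$. It maps matrices on $\cH_{\rm in}$ to matrices on
$\cH_{\rm out}$, where $\{{\rm in},{\rm out}\}=\{a,b\}$. The polynomial
$w_{a+j,a}$ has degree $j$, so $P$ is a real combination of those with $j\le i$.
By \eqref{eq:UM}, $\Phi$ is then a real combination of the maps
$M_{a+j\to{\rm out}}U_{{\rm in}\to a+j}$ with $j\le i$. Hence
\[
\Phi\rho=\sum_\alpha c_\alpha K_\alpha\rho K_\alpha^*,\qquad c_\alpha\in\mathbb R,
\]
where each $K_\alpha$ applies $a+j-{\rm in}$ creation operators and then
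$a+j-{\rm out}$ annihilation operators, for some $j\le i$. Between these two
groups we may insert $\sum_l\an_l\an_l^*$, which is a nonzero scalar. So all the
$K_\alpha$ lie in the span of the products with $j=i$. The operators within each
group commute, so this span has dimension at most $N_{m+i}N_i\le N_mN_i^2$. The
last inequality holds because $\Omega_{m+i}=\Omega_m+\Omega_i$.

Consider the Choi operator
$J=\sum_\alpha c_\alpha|K_\alpha\rangle\langle K_\alpha|$ on
$\operatorname{Hom}(\cH_{\rm in},\cH_{\rm out})$. It is Hermitian and has rank at
most $N_mN_i^2$. Its matrix entries are a rearrangement of those of $\Phi$, so
$J$ and $\Phi$ determine each other and have the same Hilbert--Schmidt norm. By
\eqref{eq:adjoint} and Lemma~\ref{lem:spectrum},
\[
\|J\|_2^2=\operatorname{tr}\Phi^*\Phi
=\frac{N_{\rm in}}{N_{\rm out}}\sum_{r=0}^b(N_r^2-N_{r-1}^2)w(\ell_r)P(\ell_r)^2
=\frac{N_{\rm in}^2}{N_m}\|P\|_\pi^2 .
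\]

Since $\Phi$ commutes with conjugation by $\mathrm U(q)$, each eigenspace of $J$
is invariant under $K\mapsto gKg^{-1}$ for $g\in\mathrm U(q)$. Let
$V_1,\dots,V_d$ be an orthonormal basis of one eigenspace. The matrix
$\sum_lV_l^*V_l$ does not depend on the choice of this basis, so it commutes with
$\mathrm U(q)$. Its trace is $d$, so by Schur's lemma it is the scalar
$d/N_{\rm in}$. The positive map $\rho\mapsto\sum_lV_l\rho V_l^*$ therefore
multiplies traces by $d/N_{\rm in}$, and so has norm $d/N_{\rm in}$. Now $\Phi$
is the sum of these maps weighted by the eigenvalues of $J$. Hence
\[
\|\Phi\|\le\frac{\|J\|_1}{N_{\rm in}}
\le\frac{\sqrt{\operatorname{rank}J}\,\|J\|_2}{N_{\rm in}}
\le N_i\|P\|_\pi.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:volume}
If $b\ge q$ and $0<\beta\le1$, then
$\sum_{r=0}^b\pi_re^{-\beta\tau\ell_r}\le(C/\beta)^q$.
\end{lemma}

\begin{proof}
For $x\ge0$, let $r\le b$ be largest with $\tau\ell_r\le x$, and put
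$V(x)=\pi_0+\dots+\pi_r=N_mN_r^2/(N_aN_b)$. Since $\tau\le1/q$ and $r+q\le2b$,
\[
\frac{(m+q)(r+q)^2}{ab}\le2\tau r^2+2\tau q^2+4q\le2x+6q.
\]
Using $j^{q-1}\le(q-1)!\,N_j\le(j+q)^{q-1}$, we obtain
\[
V(x)\le\frac{(2x+6q)^{q-1}}{(q-1)!}\le(4/\beta)^qe^{\beta(2x+6q)/4}.
\]
The sum in the lemma equals $\int_0^\infty\beta e^{-\beta x}V(x)\,dx$, which is
at most $2(4/\beta)^qe^{3q/2}$.
\end{proof}

\subsection{Smooth multipliers}
\begin{lemma}\label{lem:smooth}
Let $b\ge q$, let $p\ge4q$ be an integer, and let $B\ge1$. Suppose that
$h:[0,\infty)\to\mathbb R$ is smooth, is eventually constant, and satisfies
$\|h^{(p)}\|_\infty\le B^p$. Then $f(y):=h(\tau y/4)$ satisfies
\[
\|\Psi f(\cL)\|\le(CB^2p/q)^q\bigl(\|f\|_\pi+e^{-p}\bigr).
\]
\end{lemma}

\begin{proof}
Let $h_j=\int_0^\infty h(x)L_j(x)e^{-x}dx$. For $j\ge p$, use
\eqref{eq:rodrigues}, integrate by parts $p$ times, and apply Cauchy--Schwarz:
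\[
|h_j|=\frac{(j-p)!}{j!}
\Bigl|\int_0^\infty h^{(p)}(x)L_{j-p}^{(p)}(x)\,x^pe^{-x}dx\Bigr|
\le B^p\binom jp^{-1/2}\le\Bigl(\frac{B^2p}j\Bigr)^{p/2}.
\]
In particular, $\sum_jh_jL_j$ converges to $h$ locally uniformly. Put
$j_0=\lceil e^2B^2p\rceil$. For $j>j_0$ we have $|h_j|\le e^{-p}(j_0/j)^{2q}$ and
$N_j\le N_{j_0}(j/j_0)^{q-1}$. Thus
\[
\sum_{j>j_0}N_j|h_j|\le e^{-p}N_{j_0}\,j_0/q.
\]
Let $P_j(y)=L_j(\tau y/4)$. Lemma~\ref{lem:est}(e) gives
$w(\ell_r)P_j(\ell_r)^2\le e^{-\tau\ell_r/4}$ for $r\le b$, so
$\|P_j\|_\pi\le C^q$ by Lemma~\ref{lem:volume}. Apply Lemma~\ref{lem:poly} once
to the polynomial $\sum_{j\le j_0}h_jP_j=f-\sum_{j>j_0}h_jP_j$, and once to each
$P_j$ with $j>j_0$. This gives
\[
\|\Psi f(\cL)\|\le N_{j_0}\|f\|_\pi+2C^q\sum_{j>j_0}N_j|h_j|.
\]
The lemma follows because $N_{j_0}(j_0+q)/q=\binom{j_0+q}q\le(CB^2p/q)^q$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s:main}
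We split $M_{n\to t}$ with a smooth cutoff placed just below $\ell_s$. The part
above the cutoff has small norm. The part below it factors through $M_{n\to k}$.

\subsection{A smooth cutoff}
Let $0<\theta\le1/8$. We use the standard construction by repeated averaging
\cite[\S1.3]{Horm}. Let $S$ be a sum of independent random variables, uniform on
$[-\alpha_j,\alpha_j]$ for $j\ge1$, where $\alpha_j=q\theta/((q+j-1)(q+j))$. Then
$|S|\le\sum_j\alpha_j=\theta$. Define
\[
\chi(u):=\Pr\bigl[|u+S|\le1-3\theta\bigr],\qquad\chi_Y(y):=\chi(y/Y).
\]
We have $0\le\chi\le1$, with $\chi=1$ on $[0,1-4\theta]$ and $\chi=0$ on
$[1-2\theta,\infty)$. The derivative of the $j$th uniform density is a measure
of total variation $1/\alpha_j$. So $\chi$ is smooth and
\begin{equation}\label{eq:chi}
\|\chi^{(i)}\|_\infty\le\prod_{j\le i}\alpha_j^{-1}
\le\Bigl(\frac{(q+i)^2}{q\theta}\Bigr)^i.
\end{equation}
Below, $\chi_Y/w$ is defined to be $0$ wherever $\chi_Y=0$.

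\begin{lemma}\label{lem:cutoff}
Let $q\le b<a$, $\Psi\in\{M_{a\to b},U_{b\to a}\}$ and $0<Y\le\ell_{b+1}$.
Suppose that $Z:=\tau Y\ge\theta q$, and put $G:=(2+Z/q)/\theta$. Then
\begin{align}
\|\Psi\,(1-\chi_Y)(\cL)\|&\le G^{Cq}\,w((1-4\theta)Y)^{1/2},\label{eq:high}\\
\|\Psi\,(\chi_Y/w)(\cL)\|&\le G^{Cq}\,w((1-2\theta)Y)^{-1/2}.\label{eq:low}
\end{align}
\end{lemma}

\begin{proof}
Write the multiplier as $f(y)=g(y/Y)$, where $g(u)$ is $1-\chi(u)$ or
$\chi(u)/w(Yu)$. Let $p=\lceil4q+Z\ln(1/\theta)\rceil$, so that $p/q\le G$. For
complex $|z|\le1-\theta$, Lemma~\ref{lem:est}(d) gives
\begin{equation}\label{eq:disc}
|w(Yz)|\ge w((1-\theta)Y)\ge\theta^Z\ge e^{-p}.
\end{equation}
By Cauchy's estimate, for $i\le p$ the $i$th derivative of $1/w(Yu)$ is at most
$e^p(p/\theta)^i$ in absolute value on $[0,1-2\theta]$. With \eqref{eq:chi} and
the Leibniz rule, we get $\|g^{(p)}\|_\infty\le(5ep^2/(q\theta))^p$ in both
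cases. Since $Z\ge\theta q$, Lemma~\ref{lem:smooth} applies to $h(x)=g(4x/Z)$
with $B=20e(p/(q\theta))^2\le20eG^4$. Thus
\[
\|\Psi f(\cL)\|\le G^{Cq}\bigl(\|f\|_\pi+e^{-p}\bigr).
\]
By \eqref{eq:disc}, $e^{-p}\le w((1-4\theta)Y)^{1/2}\le1$, so it remains to bound
$\|f\|_\pi$.

Take $\beta=1/(2+Z/q)$, so that $\beta\le1/2$ and $\beta Z\le q$. In the first
case $f$ vanishes below $(1-4\theta)Y$, and Lemma~\ref{lem:est}(e) gives
\[
w(y)f(y)^2\le w((1-4\theta)Y)\,e^{q-\beta\tau y}\qquad(0\le y\le\ell_b).
\]
In the second case $f$ vanishes above $(1-2\theta)Y$, and so
\[
w(y)f(y)^2\le w((1-2\theta)Y)^{-1}e^{q-\beta\tau y}\qquad(0\le y\le\ell_b).
\]
Lemma~\ref{lem:volume} completes the proof in both cases.
\end{proof}

\subsection{High degrees}
\begin{lemma}\label{lem:high}
Let $1\le b<a$, $s\in[0,b]$ and $\Psi\in\{M_{a\to b},U_{b\to a}\}$. Put
$\theta=A^{-3}$ and $Y=(1-\theta)\ell_s$.
\begin{enumerate}
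\item[(a)] If $X<4q$, then $1\le A^{Cq}e^{-E}$.
\item[(b)] If $X\ge4q$, then $\|\Psi(1-\chi_Y)(\cL)\|\le A^{Cq}e^{-E}$.
\item[(c)] If $\rho$ is a Hermitian eigenvector of $\cL$ with eigenvalue at
least $\ell_s$, then $\|\Psi\rho\|_1\le A^{Cq}e^{-E}\|\rho\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $E\le4q(2+\ln R)$. In part (b) we have
$b\ge s\ge X\ge4q$. Hence $s^2/2\le Y\le2s^2$ and $X/2\le\tau Y\le2X$, so
\eqref{eq:high} applies with $G\le A^5$. Also
$(1-4\theta)Y\ge\ell_{(1-5\theta)s}$. Parts (b) and (c) of Lemma~\ref{lem:est}
give
\[
w((1-4\theta)Y)\le6(1+X)\exp\bigl(-2E+4\sqrt{5\theta}\,RX\bigr)
\le A^{Cq}e^{-2E},
\]
because $\sqrt\theta\,RX\le q$. This proves (b). Part (c) follows from (a) and
$\|\Psi\|\le1$ if $X<4q$, and from (b) otherwise.
\end{proof}

\subsection{Approximate bounded indistinguishability}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
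Use the notation of Lemma~\ref{lem:high} for the pair $(n,t)$. By part (a) of
that lemma we may assume $X\ge4q$. Then $s\ge4q$ and $Y\ge s^2/2$.

We would like to apply \eqref{eq:low} to the pair $(t,k)$, but its hypothesis
$Z\ge\theta q$ can fail when $k$ is very close to $t$. We therefore use a
possibly smaller marginal. Put $Z_j=Y(1/j-1/t)$. If $j\ge1$ and $\ell_j<Y$, then
$(j/s)^2\le\ell_j/\ell_s<1-\theta$, and hence
\[
Z_j\ge\frac{s^2}2\Bigl(\frac1j-\frac1s\Bigr)\ge\frac{\theta s}4\ge\theta q.
\]
This applies to $j=q$, since $\ell_q\le2q^2<Y$. Let $b$ be the largest integer in
$[q,k]$ with $Z_b\ge\theta q$. Then $Y\le\ell_{b+1}$: this is clear if $b=k$, and
follows from the maximality of $b$ otherwise. Define
\[
\Phi:=U_{b\to t}\,(\chi_Y/w_{t,b})(\cL).
\]
We claim that
\begin{equation}\label{eq:Phi}
\|\Phi\|\le A^{Cq}e^{E_{t,k}(s)}.
\end{equation}
If $b<k$, then
\[
Z_b=Z_{b+1}+\frac Y{b(b+1)}\le\theta q+\frac{b+q}b\le2q.
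\]
So \eqref{eq:low} and Lemma~\ref{lem:est}(d) give
$\|\Phi\|\le(4/\theta)^{Cq}\theta^{-q}$, which implies \eqref{eq:Phi}. If $b=k$,
parts (e) and (c) of Lemma~\ref{lem:est} give
\[
w_{t,k}((1-2\theta)Y)\ge e^{\theta Z_k}w_{t,k}(\ell_s)
\ge2^{-q}e^{\theta Z_k-2E_{t,k}(s)}.
\]
Now \eqref{eq:Phi} follows from \eqref{eq:low}, since
$(2+Z/q)^{Cq}e^{-\theta Z/2}\le(2+2C/\theta)^{Cq}$ for all $Z\ge0$.

By Lemma~\ref{lem:spectrum}, $\Phi M_{n\to b}=M_{n\to t}\chi_Y(\cL)$. Therefore
\[
M_{n\to t}=M_{n\to t}(1-\chi_Y)(\cL)+\Phi M_{n\to b}.
\]
Apply this identity to $\mu-\nu$. We have $\|\mu-\nu\|_1\le2$, and
$\|M_{n\to b}(\mu-\nu)\|_1\le2\delta$ because $b\le k$.
Lemma~\ref{lem:high}(b) and \eqref{eq:Phi} yield
\[
\Delta_t(\mu,\nu)\le A^{Cq}\bigl(e^{-E_{n,t}(s)}+\delta e^{E_{t,k}(s)}\bigr).
\qedhere
\]
\end{proof}

The proof did not use that $\mu$ and $\nu$ are diagonal. The same bound therefore
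holds for quantum states on $\operatorname{Sym}^n(\mathbb C^q)$, with $\Delta_j$
the trace distance between their $j$-particle reduced states.

\section{A matching lower bound for every $\delta$}\label{s:lower}
As in~\cite{W26}, our pair consists of the positive and negative parts of a Hahn
polynomial. To avoid a loss that is polynomial in $t$, we deduce the lower bound
for $M$ from the upper bound for $U$.

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
Write $s=s_*$. Since $E_{n,k}=E_{n,t}+E_{t,k}$, we have
$\delta e^{E_{t,k}(s)}\le e^{-E}$. Theorem~\ref{thm:main} thus gives the upper
bound in \eqref{eq:twosided}.

For the lower bound we may take $q=2$, since $\Adv_q$ is nondecreasing in $q$.
Put
\[
A=R(2+X/2),\qquad\theta=A^{-3},\qquad u=\min\{k,(1+\theta)s\},\qquad
r=\lfloor u\rfloor+1\le t.
\]
Then $n/(n-u)\le2R$ and $X_{n,t}(u)\le4X$. Lemma~\ref{lem:est}(b) gives
$E_{n,t}(u)\le E+16\sqrt\theta RX\le E+C$. Let $v\in\cB_n$ be real and diagonal,
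with $\cL v=\ell_rv$ and $\|v\|_1=2$. Its trace is zero because $M_{n\to0}v=0$.
So its positive and negative parts are distributions $\mu$ and $\nu$.

We first bound $\Delta_t$ from below. The product defining $w_{n,t}$ telescopes
to give
\[
\frac{w_{n,t}(\ell_{r-1})}{w_{n,t}(\ell_r)}
=1+\frac{2(n-t)r}{(t+1-r)(n+r+1)}\le5+8X_{n,t}(u).
\]
Indeed, the second summand is at most $4$ if $r-1\le t/2$. Otherwise $u>t/2$, and
it is at most $2(n-t)t/n\le8X_{n,t}(u)$. Since $r-1\le u$,
Lemma~\ref{lem:est}(c) now gives $w_{n,t}(\ell_r)\ge A^{-C}e^{-2E}$. On the other
hand, \eqref{eq:UM} and Lemma~\ref{lem:high}(c) give
\[
2w_{n,t}(\ell_r)=\|U_{t\to n}M_{n\to t}v\|_1\le A^Ce^{-E}\|M_{n\to t}v\|_1 .
\]
Hence $\Delta_t(\mu,\nu)\ge A^{-C}e^{-E}$.

We next bound $\Delta_k$. If $u=k$, then $r>k$ and $\Delta_k(\mu,\nu)=0$, so we
are done. Otherwise $u=(1+\theta)s$ and $\delta=e^{-E_{n,k}(s)}$. Put
$X'=X_{n,k}(u)$. Lemma~\ref{lem:est}(b) gives
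$E_{n,k}(u)\ge E_{n,k}(s)+\theta X'/4$. By Lemma~\ref{lem:high}(c), applied at
$u$,
\[
\Delta_k(\mu,\nu)\le\bigl(2R(2+X')\bigr)^Ce^{-\theta X'/4}\,\delta
\le A^{C'}\delta
\]
for an absolute constant $C'$. Replace $\nu$ by $(1-A^{-C'})\mu+A^{-C'}\nu$. This
multiplies both $\Delta_k$ and $\Delta_t$ by $A^{-C'}$, and proves
\eqref{eq:twosided}.

For general $q$, \eqref{eq:twosided} shows that $\ln(1/\Adv_q)$ is within
$O(q\ln R+q\ln(2+X/q))$ of $E$. Lemma~\ref{lem:est}(a) gives $1\le2E/X$ and
$\ln R\le\ln2+2E/X$, so \eqref{eq:exponent} follows.
\end{proof}

\section{The reconstruction threshold}\label{s:threshold}
\subsection{A construction over large alphabets}
We choose more well-separated types than there are constraints to satisfy, and
take a linear dependence among them. Aydin, Albert and Barg~\cite{AAB} use this
combination of $\ell_1$ codes and convex partitions to construct
permutation-invariant quantum codes. Here the code has to withstand only random
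deletions.

\begin{lemma}\label{lem:code}
Let $1\le d\le u\le0.99n$ and $1\le t<n$ be integers. There are symmetric
$\mu,\nu$ over $[d+1]^n$ with $\Delta_u(\mu,\nu)=0$ and
\[
\Delta_t(\mu,\nu)\ge1-2^{d+2}\exp\bigl(-c\,d^2\tilde t/u^2\bigr).
\]
\end{lemma}

\begin{proof}
We work with $d+1$ letters. Put $u'=\min\{2u,n\}\ge1.01u$. Then
\[
\frac{N_{u'}}{N_u}=\prod_{i=1}^d\frac{u'+i}{u+i}\ge1.005^d .
\]
Let $0<\beta<1$ and $h=\lfloor\beta d\rfloor$. From
$\sum_jN_j\beta^j=(1-\beta)^{-d-1}$ we get
$N_h\le(\beta^{-\beta}(1-\beta)^{-2})^d$. Fix an absolute $\beta$ so small that
this gives $N_h^2<1.005^d$.

If two types in $\Omega_{u'}$ are within $\ell_1$ distance $2h$, their difference
lies in $\Omega_h-\Omega_h$. A greedy choice therefore gives at least
$N_{u'}/N_h^2>N_u$ types at pairwise distance at least $2h+2>2\beta d$. Multiply
each by $\lfloor n/u'\rfloor\ge n/(4u)$, and pad with copies of the first letter
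to reach length $n$. We obtain a set $\mathcal C\subseteq\Omega_n$ of more than
$N_u$ types, at pairwise distance more than $\beta dn/(2u)$.

Since $|\mathcal C|>N_u$, some nonzero signed measure $\sigma$ on $\mathcal C$
has $M_{n\to u}\sigma=0$. Its total mass is zero. After scaling, its positive and
negative parts are distributions $\mu,\nu$ on disjoint subsets of $\mathcal C$,
with $\Delta_u(\mu,\nu)=0$.

The $\ell_1$ balls of radius $\varrho=\beta dt/(4u)$ around the points $tx/n$,
for $x\in\mathcal C$, are disjoint. Let $y$ be the type of $t$ random coordinates
of a string of type $x$. If $\|y-tx/n\|_1>\varrho$, then the count of some set of
letters exceeds its mean by $\varrho/2$. Apply Hoeffding's inequality for
sampling without replacement~\cite{Hoeff} to the sample or to its complement.
For each of the $2^{d+1}$ sets of letters, the probability is at most
\[
\exp\Bigl(-\frac{\varrho^2}{2\min\{t,n-t\}}\Bigr)
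\le\exp\Bigl(-\frac{\beta^2d^2\tilde t}{64u^2}\Bigr),
\]
where we used $\min\{t,n-t\}\le2t^2/\tilde t$. The test that accepts the union of
the balls belonging to the support of $\mu$ has the claimed advantage.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:threshold} and Corollary~\ref{cor:k}}
We will use the following consequence of Lemma~\ref{lem:est}(a). For every $C$
there is a $C_0$ such that
\begin{equation}\label{eq:absorb}
R\le100\ \text{ and }\ X\ge C_0q\quad\Longrightarrow\quad
A^{Cq}e^{-E}\le e^{-X/4}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Put $\Lambda=\ln(1/\varepsilon)$. Since $k\le0.99n$, Lemma~\ref{lem:est}(a) gives
$E_{n,k}(s)=\Theta(s^2/k)$ on $[0,k]$. In Theorem~\ref{thm:exponent} we therefore
have $s_*^2=\Theta(k\kappa)$, $X=\Theta(k\kappa/\tilde t)$ and $R\le100$.

(a) Take $c\le1/2$. Since $\tilde t>k$, the hypothesis implies
$\tilde t\le2ck\kappa/(q+\Lambda)$. For small $c$ this gives
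$X\ge C_0q+4\Lambda$. Now apply \eqref{eq:twosided} and \eqref{eq:absorb}.

(c) Note that $\ln2\le\kappa\le k$. For a large absolute constant $K$, put
\[
d=\min\{q-1,\lceil\kappa\rceil\},\qquad
u=\min\{k,\lceil K\sqrt{k\kappa}\rceil\}.
\]
Then $\frac12\min\{q,\kappa\}\le d\le u\le(K+2)\sqrt{k\kappa}$. Take $\mu,\nu$
from Lemma~\ref{lem:code}. If $u=k$, then $\Delta_k(\mu,\nu)=0$. Otherwise
$\delta=e^{-\kappa}$ and $X':=X_{n,k}(u)\ge K^2\kappa/100$, while
$d+1\le4\kappa$. Apply Theorem~\ref{thm:main} to $\Adv_{d+1}(n,k,u,0)$ with
$s=u$. For large $K$, \eqref{eq:absorb} gives
$\Delta_k(\mu,\nu)\le e^{-X'/4}\le\delta$. Finally, the hypothesis gives
\[
\frac{d^2\tilde t}{u^2}\ge\frac{Cd^2}{(K+2)^2}\Bigl(\frac1\kappa+\frac1q\Bigr)
\ge\frac{Cd}{2(K+2)^2}.
\]
For large $C$ we get $\Delta_t(\mu,\nu)\ge1-e^{-2d}$. This proves (c), and also
shows that the advantage exceeds $1/2$.

(b) By \eqref{eq:twosided} and Lemma~\ref{lem:est}(a),
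$\Adv_q\ge e^{-C_1(1+X)}$ for an absolute $C_1\ge1$. If $\Lambda>2C_1q$, the
hypothesis gives $X=O(\Lambda/C)$. For large $C$ we then have
$C_1(1+X)<\Lambda$, as required. If $\Lambda\le2C_1q$, then
$T\ge k(1+\kappa/q)/(1+2C_1)$. For large $C$ the proof of (c) then gives
$\Adv_q>1/2\ge\varepsilon$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:k}]
Put $k_0=\sqrt{\tilde t(q+\ln(1/\varepsilon))}$. The value $k=t$ always suffices,
and $k=0$ never does. For $\delta=0$ we have $T=k+\tilde t\,k^2/k_0^2$. If
$k=\lceil k_0/\sqrt c\rceil$ is at most $t/2$, it suffices by
Theorem~\ref{thm:threshold}(a). Otherwise $t=O(k_0)$. This proves the upper
bound. If $1\le k\le c'\min\{t,k_0\}$ with $c'\le1/2$, then $T\le2c'\tilde t$.
For small $c'$, Theorem~\ref{thm:threshold}(b) shows that $k$ does not suffice.
\end{proof}

\section{The prefactor cannot be a constant}\label{s:kakeya}
We show that a constant prefactor for $q=3$ would imply an inequality for
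Gaussian smoothing in the plane. We refute that inequality using modulation,
random signs and a Besicovitch set, as Fefferman~\cite{Feff} did for the ball
multiplier. We need the following form of Besicovitch's construction
\cite[Chapter X, \S1]{Stein}.

\begin{lemma}\label{lem:besicovitch}
For every $\eta>0$ there are an integer $N$ and planar rectangles
$R_1,\dots,R_N$ with sides $1$ and $1/N$, with two properties. Their union has
area at most $\eta$. After each is translated by two units in a suitable
direction parallel to its long side, their interiors are pairwise disjoint.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:kakeya}]
Suppose that the statement fails for some $K$. Fix $\omega>0$, and let
$t\to\infty$ with $n=t^2$ and $k=\lfloor\sqrt{\omega t}\rfloor$. Since
$E_{n,t}(k)\to\omega/2$, the numbers $\epsilon_t:=\Adv_3(n,t,k,0)$ satisfy
$\limsup\epsilon_t\le Ke^{-\omega/2}$.

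\emph{Step 1: a Gaussian inequality.}
Let $H=\{z\in\mathbb R^3:z_1+z_2+z_3=0\}$, and let $\gamma_\omega$ be the centred
Gaussian density on $H$ with variance $1/\omega$ in every direction. Call a
complex function $f\in L^1(H)$ \emph{admissible} if there is a unit vector $e$
such that, on each line parallel to $e$, $f$ is integrable and
$\int f(z_0+xe)e^{-i\xi x}dx=0$ for $|\xi|\le\omega$. We claim that every finite
sum $\sigma$ of admissible functions satisfies
\begin{equation}\label{eq:gauss}
\|\sigma*\gamma_\omega\|_1\le2Ke^{-\omega/2}\|\sigma\|_1 .
\end{equation}

Let $\phi:H\to[-1,1]$ be continuous. For a probability vector $p$ on three
letters, let $y$ be the type of $t$ independent samples from $p$, and put
\[
B_t(p)=\mathbb E\,\phi\bigl(\sqrt{3t/\omega}\,(y/t-\mathbf 1/3)\bigr).
\]
If two probability measures on the simplex agree on polynomials of degree at most
$k$, the corresponding mixtures of $p^{\otimes n}$ are $(k,0)$-wise
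indistinguishable. Their integrals of $B_t$ therefore differ by at most
$2\epsilon_t$. By the Hahn--Banach theorem, some polynomial $P_t$ of degree at
most $k$ satisfies $|B_t-P_t|\le\epsilon_t$ on the simplex. In particular,
$|P_t|\le2$ there.

Put $\alpha=\frac12\sqrt{\omega/t}$. For $z\in H$, normalise
$\mathbf 1/\sqrt3+\alpha z$ to a unit vector, and let $p_t(z)$ be its
coordinatewise square. For fixed $z$ we have
$p_t(z)=\mathbf 1/3+\sqrt{\omega/(3t)}\,z+O(1/t)$. The central limit theorem
gives $B_t(p_t(z))\to(\phi*\gamma_\omega)(z)$.

On a line $z=z_0+xe$ with $z_0\perp e$, the unit vector moves along a great
circle, with angle
\[
\vartheta=\arctan\frac{\alpha x}{\sqrt{1+\alpha^2|z_0|^2}}
=\alpha x+O(\alpha^3)\qquad\text{for fixed }z.
\]
So $P_t(p_t(z))=Q_{t,z_0}(\vartheta)$, where $Q_{t,z_0}$ is a trigonometric
polynomial of degree at most $2k$ that is bounded by $2$. Bernstein's inequality
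gives $\|Q_{t,z_0}'\|_\infty\le4k$, so
$Q_{t,z_0}(\vartheta)-Q_{t,z_0}(\alpha x)\to0$ for each $z$. The frequencies of
$x\mapsto Q_{t,z_0}(\alpha x)$ are at most $2k\alpha\le\omega$ in absolute value.
By dominated convergence, $\int P_t(p_t(z))f(z)\,dz\to0$ for every admissible
$f$. It follows that
\[
\Bigl|\int\phi\cdot(\sigma*\gamma_\omega)\Bigr|
=\lim_{t\to\infty}\Bigl|\int(B_t-P_t)(p_t(z))\,\sigma(z)\,dz\Bigr|
\le Ke^{-\omega/2}\|\sigma\|_1 .
\]
Taking the supremum over $\phi$, separately for the real and imaginary parts of
$\sigma*\gamma_\omega$, proves \eqref{eq:gauss}.

\emph{Step 2: a counterexample.}
For $\lambda>0$, define on the upper half-plane
\[
F(\zeta)=(\zeta+i)^{-2}\exp\Bigl(-i\lambda\log\frac{\zeta-1/2}{\zeta+1/2}\Bigr).
\]
Then $|F(\zeta)|=|\zeta+i|^{-2}e^{\lambda\psi(\zeta)}$, where
$\psi(\zeta)\in[0,\pi]$ is the angle subtended at $\zeta$ by $[-1/2,1/2]$. So $F$
lies in the Hardy space $H^1$. Its boundary values therefore satisfy
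$\widehat F(\xi)=0$ for $\xi\le0$, and $F(\cdot+i)$ has Fourier transform
$e^{-\xi}\widehat F(\xi)$. The formula for $|F|$ also gives, for real $x$,
\begin{equation}\label{eq:F}
\begin{aligned}
|F(x)|&\le e^{\pi\lambda}&&\text{if }|x|<1/2,\\
|F(x)|&=(1+x^2)^{-1}&&\text{if }|x|>1/2,\\
|F(x+i)|&\ge ce^{c\lambda}&&\text{if }3/2\le x\le5/2.
\end{aligned}
\end{equation}

Place the rectangles of Lemma~\ref{lem:besicovitch} in $H$. Choose Cartesian
coordinates $(x_j,y_j)$ in which $R_j=[-\frac12,\frac12]\times[0,\frac1N]$ and
its translate is $[\frac32,\frac52]\times[0,\frac1N]$. Put
\[
f_j=F(x_j)\mathbf 1_{[0,1/N]}(y_j),\qquad
g_j=F(x_j+i)\mathbf 1_{[0,1/N]}(y_j).
\]
Each $e^{i\omega x_j}f_j$ is admissible. Since
$e^{-(\omega+\xi)^2/(2\omega)}=e^{-\omega/2}e^{-\xi}e^{-\xi^2/(2\omega)}$,
comparing Fourier transforms gives
\[
(e^{i\omega x_j}f_j)*\gamma_\omega
=e^{-\omega/2}e^{i\omega x_j}(g_j*\gamma_\omega).
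\]
Apply \eqref{eq:gauss} to $\sigma=\sum_j\pm e^{i\omega x_j}f_j$, and average over
independent signs using Khintchine's inequality. Then let $\omega\to\infty$, so
that $g_j*\gamma_\omega\to g_j$ in $L^1$. We obtain
\[
\Bigl\|\Bigl(\sum_j|g_j|^2\Bigr)^{1/2}\Bigr\|_1
\le CK\Bigl\|\Bigl(\sum_j|f_j|^2\Bigr)^{1/2}\Bigr\|_1 .
\]
The translated rectangles are disjoint and have total area $1$, so by
\eqref{eq:F} the left side is at least $ce^{c\lambda}$. On the right, split each
$f_j$ into its parts inside and outside $R_j$. The inside parts contribute at
most $e^{\pi\lambda}\sqrt\eta$ to the norm, by Cauchy--Schwarz on
$\bigcup_jR_j$. The outside parts contribute at most the sum of their $L^1$
norms, which is less than $\pi$. Thus
\[
ce^{c\lambda}\le CK\bigl(e^{\pi\lambda}\sqrt\eta+\pi\bigr).
\]
Letting $\eta\to0$ and then $\lambda\to\infty$ gives a contradiction.
\end{proof}

\appendix
\section{Technical lemmas}
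\subsection{Proof of Lemma~\ref{lem:est}}
\begin{proof}
The Taylor series $\ln2\cdot I(x)=\sum_{j\ge1}x^{2j}/(2j(2j-1))$ gives
\[
E=\sum_{j\ge1}\frac{\xi_j}{2j(2j-1)}=\frac12\int_b^a\varphi(v)\,dv,
\]
where $\xi_j=s^{2j}(b^{1-2j}-a^{1-2j})$ and $\varphi(v)=-\ln(1-s^2/v^2)$. The
function $\varphi$ is nonincreasing. Moreover, $\xi_1=X$ and
\[
0\le\xi_j=X\sum_{i=0}^{2j-2}(s/b)^{2j-2-i}(s/a)^i\le X\min\{2j-1,R\}.
\]

(a) The first term of the series gives $E\ge X/2$. Also $2E\ge m\varphi(a)$,
where $m\ge X$ and $\varphi(a)\ge\max\{0,\ln(R/2)\}$. In the other direction,
\[
E\le X\sum_{j\le R}\frac1{2j}+XR\sum_{j>R}\frac1{2j^2}\le X(2+\ln R).
\]

(b) Replacing $s$ by $(1-\eta)s$ multiplies $\xi_j$ by $(1-\eta)^{2j}$. The term
$j=1$ gives the lower bound. For the upper bound, use
$1-(1-\eta)^{2j}\le\min\{1,2j\eta\}\le\sqrt{2j\eta}$ and
$\sum_j\bigl(\sqrt{2j}\,(2j-1)\bigr)^{-1}<2$.

(c) Put $g(j)=1+s/j$. Then $1-\ell_s/\ell_j=(1-s/j)\,g(j+q-1)$, and so
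\[
w(\ell_s)=\exp\Bigl(-\sum_{j=b+1}^a\varphi(j)\Bigr)
\prod_{i=1}^{q-1}\frac{g(a+i)}{g(b+i)}.
\]
The last product lies in $[2^{-q},1]$. Since $\varphi$ is nonincreasing,
\[
0\le2E-\sum_{j=b+1}^a\varphi(j)\le\int_0^1\bigl(\varphi(b+u)-\varphi(a)\bigr)du.
\]
For $0<u\le1$ we have
\[
e^{\varphi(b+u)-\varphi(a)}\le\frac{1-s/a}{1-s/(b+u)}
\le1+\frac{sm}{a(b+u-s)}\le\frac{2(1+X)}u .
\]
For the last step, if $s\le b/2$ then $sm\le a(b+u-s)$. Otherwise $sm/a\le2X$ and
$b+u-s\ge u$. The integral is therefore at most $\ln(2e(1+X))$, and $2e<6$.

(d) By convexity, $1-(1-\theta)u\ge\theta^u$ for $u\in[0,1]$. Apply this with
$u=y/\ell_j$, and use
$\sum_{j=b+1}^a1/\ell_j\le\sum_{j=b+1}^a1/(j(j-1))=\tau$.

(e) Each factor satisfies $1-y'/\ell_j\le(1-y/\ell_j)e^{-(y'-y)/\ell_j}$. For
$j>b\ge q$ we have $\ell_j\le2j(j-1)$, so $\sum_{j=b+1}^a1/\ell_j\ge\tau/2$.
\end{proof}

\end{document}
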